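\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathbf E}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{tr\,deg_{\mathbb C}}

\title[Submanifolds of small codimension]{Meromorphic functions near submanifolds of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a compact submanifold with ample normal bundle in a complex manifold $X$. We prove that a neighborhood of $Y$ carries $\dim X$ algebraically independent meromorphic functions when the dimension of $Y$ is large compared with its codimension and the normal bundle is semistable, or merely not too unstable. We also prove, without these two restrictions, that formal meromorphic functions along $Y$ converge. The first result answers in part a question of Falla Luza, Loray and Pereira, and the second answers another of their questions completely.
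\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a compact connected submanifold $Y$, of dimension $n\ge1$ and codimension $r\ge 1$, of a complex manifold $X$. Suppose that its normal bundle $N$ is ample. We write $\C(X,Y)$ for the field of germs of meromorphic functions along $Y$, and $\C(Y(\infty))$ for the field of meromorphic functions on the formal neighborhood $Y(\infty)$. By a theorem of Hartshorne (\cite{Ha}, see \cite[Theorem 2.2]{FLP}), the latter field has transcendence degree at most $\dim X$, and it is finitely generated when equality holds.

Much less is known about lower bounds. Neighborhoods of curves can be far from algebraic \cite{FL,FLS}, and Falla Luza, Loray and Pereira \cite{FLP} showed that every transcendence degree between $0$ and $\dim X$ occurs when $n\le r$. On the other hand, Rossi \cite{Ro} proved that the neighborhood is algebraic when $r=1$ and $n\ge2$. Question 1.1 of \cite{FLP} asks whether $n>r$ always forces the maximal transcendence degree.

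Our main result gives a positive answer in every codimension, for large $n$, unless $N$ is very unstable. Define the slope of a torsion-free sheaf $\F$ on $Y$ as
\[
\mu(\F)=\frac{c_1(\F)\cdot c_1(N)^{n-1}}{\rk\F\cdot c_1(N)^n},
\]
so that $\mu(N)=1/r$.

\begin{THM}\label{A}
For every $r\ge1$ there is an integer $n(r)$ with the following property. Let $Y\subset X$ have codimension $r$, dimension $n\ge n(r)$, and ample normal bundle $N$. Assume that $N$ is semistable with respect to $\det N$ or, more generally, that every non-zero torsion-free quotient of $N$ has slope at least $n^{-1/(r+3)}$. Then
\[
\trdeg\C(X,Y)=\dim X,
\]
and $\C(X,Y)$ is the function field of a projective variety.
\end{THM}

The classical extension theory of Griffiths \cite{Gr} requires a sufficiently positive normal bundle. Theorem \ref{A} assumes nothing about the curvature or the sections of $N$, about deformations of $Y$, or about line bundles on $X$. Some condition on $n$ is necessary even for stable bundles: applied to a linear $\PP^n\subset\PP^{2n+1}$ and a linear vector field, the construction of \cite{FLP} gives germs with $N=T_{\PP^n}$ and only constant meromorphic functions.

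Theorem \ref{A} does not settle the whole question. The number $n(r)$ produced by the proof is far larger than $r+1$, and we have not been able to remove the assumption on slopes.

The functions we construct are at first only formal. Our second result shows that they converge, and answers Question 2.5 of \cite{FLP}.

\begin{THM}\label{B}
If $Y\subset X$ is a compact connected submanifold of positive dimension with ample normal bundle, then $\C(X,Y)=\C(Y(\infty))$.
\end{THM}

This was known for $X$ projective and for hypersurfaces of dimension at least two \cite[Section 2]{FLP}. Related convergence theorems, for formal isomorphisms, are due to Commichau and Grauert \cite{CG} and to Hirschowitz \cite{Hi}.

To prove Theorem \ref{A}, we first show that every line bundle $L$ on $Y$ extends to $Y(\infty)$ when $n$ is large (Section \ref{S:ext}). The extension of $L^{m}$ has at least
\[
\sum_{k\ge0}(h^0-h^1)(Y,S^kN^*\otimes L^{m})
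\]
independent sections. Such counts are in the spirit of the holomorphic Morse inequalities of Siu and Demailly, which Marinescu \cite{Mar} applied to pseudoconcave manifolds. The natural candidate is $L=\det N$, because in large dimension $N$ is numerically close to a sum of fractional powers of $\det N$ (Section \ref{S:est}). However, divisors on which $N$ is barely ample make an uncontrolled contribution to $h^1$. Section \ref{S:cor} removes this contribution by a very small correction of $L$. Theorem \ref{B} is proved in Section \ref{S:conv}, and the count is carried out in Section \ref{S:alg}.

\section{Estimates}\label{S:est}

\subsection{Conventions}
Let $N$ be an ample bundle of rank $r$ on a projective manifold $Y$ of dimension $n$, and set $\alpha=\det N$. We write line bundles additively and omit pull-backs. An alteration is a generically finite surjection of projective manifolds. For standard facts on positivity, volumes and covering tricks we refer to \cite{Laz}, and for semistability to \cite{HL}.

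For a class $\theta$ of codimension $j$ we put $\av\theta=\theta\cdot\alpha^{n-j}/\alpha^n$. On subvarieties of $Y$ and on their resolutions, slopes are computed with respect to $\alpha$ and normalized so that $\alpha$ has slope one. \emph{The slopes} of a sheaf are its Harder--Narasimhan slopes, repeated according to rank. Those of $N$ are $0<\mu_1\le\dots\le\mu_r$, and their sum is $1$.

We denote by $\PP(N)$ the bundle of lines in $N$. If $M$ is a line subbundle of a pull-back of $N$, then $\alpha-M=\det(N/M)$ is nef.

Let $H=d\alpha$ be very ample, and let $Y_1\subset Y_2\subset\dots\subset Y_n=Y$ be general complete intersections of members of $|H|$, with $\dim Y_j=j$. Set $v_j=\alpha^j\cdot Y_j$. We take $d$ so large that the Harder--Narasimhan filtration of $N$ restricts to that of $N|_{Y_1}$. The bundle $S^kN|_{Y_1}$, of rank $\rho_k=\binom{k+r-1}{r-1}$, then has slopes $\sum k_i\mu_i$ with $\sum k_i=k$. Their asymptotic distribution is that of $k\ell$, where $\ell=\sum x_i\mu_i$ and $x$ is uniformly distributed on the standard simplex. The symbol $\EE$ denotes expectation.

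\subsection{Sections and slopes}
We will use the following form of the Le Potier--Simpson estimate.

\begin{lemma}\label{L:h0}
Let $\F$ be a torsion-free sheaf of rank $\rho$ on $Y_j$, $j\ge2$, locally free along $Y_1$. If the slopes $\nu_1,\dots,\nu_\rho$ of $\F|_{Y_1}$ are at most $m$, where $m\ge1$, then
\[
h^0(Y_j,\F)\le\frac{v_j}{j!}\sum_l(\nu_l)_+^j+O(\rho\,m^{j-1}),
\]
with a constant independent of $\F$.
\end{lemma}

\begin{proof}
Filter $\F$ by the powers of the ideal of $Y_1$. The $a$-th quotient is a sum of $\binom{a+j-2}{j-2}$ copies of $\F(-aH)|_{Y_1}$. On a curve, a semistable bundle of rank $s$ and degree $e\ge 0$ has at most $e+s$ independent sections, and one of negative degree has none. Now sum over $a$, using $v_1=d^{j-1}v_j$.
\end{proof}

\subsection{Chern numbers in large dimension}
Let $s_\lambda$, $h_j$ and $p_j$ be the Schur polynomials, complete symmetric functions and power sums in the Chern roots of $N$. Put $\sigma_j=\av{h_j}/\binom{j+r-1}{j}$. By Riemann--Roch,
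\begin{equation}\label{E:RR}
\chi(Y_j,S^kN)=\frac{v_j}{j!}\,\rho_k\,k^j\,\bigl(\sigma_j+O(1/k)\bigr).
\end{equation}
The next proof is modeled on the estimation of spectra by random partitions \cite{KW}.

\begin{lemma}\label{L:chern}
There is a constant $C$, depending only on $r$, such that $\sigma_j\ge\EE(\ell^j)-\delta$ for $j=2,3$, where $\delta=C/n$.
\end{lemma}

\begin{proof}
Give each standard tableau with $n$ boxes, at most $r$ rows and shape $\lambda$ the weight $\av{s_\lambda}$, which is non-negative by the Fulton--Lazarsfeld theorem. By Pieri's rule this is a probability measure, and the first $m$ entries form a prescribed tableau of shape $\nu$ with probability $\av{s_\nu}$.

Consider a quotient of rank $q$ of $N$ by a step of its Harder--Narasimhan filtration. On an alteration it gives a locally free quotient belonging to a complete flag of quotients. Its determinant $y$ has slope $\mu_1+\dots+\mu_q$. Schubert polynomials in the Chern roots of a nef bundle with a flag of quotients are non-negative (see \cite{Fu} for ample bundles, and pass to the limit). Keeping only some of the terms in Monk's formula, we get
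\[
\av{y\,s_\nu}\ge\sum\av{s_{\nu'}}\qquad(|\nu|<n),
\]
where $\nu'$ is obtained from $\nu$ by adding a box to one of the rows $r-q+1,\dots,r$. Sum this over all tableaux with $m$ boxes. It follows that the entry $m+1$ lies in one of these rows with probability at most $\av y$. Hence
\[
\EE(\lambda_{r-q+1}+\dots+\lambda_r)/n\le\mu_1+\dots+\mu_q .
\]
The left side is convex in $q$, and the right side is affine between the values of $q$ just considered. So the inequality holds for all $q$, and $\EE(\lambda)/n$ majorizes $(\mu_i)$. By convexity, $\EE\sum(\lambda_i/n)^j\ge\sum\mu_i^j$.

Let $\chi^\lambda$ be the irreducible characters of the symmetric group and let $c$ be a $j$-cycle. Since $p_j\alpha^{n-j}=\sum\chi^\lambda(c)s_\lambda$, we have $\av{p_j}=\EE\bigl(\chi^\lambda(c)/\chi^\lambda(1)\bigr)$. Frobenius' formulas give $\chi^\lambda(c)/\chi^\lambda(1)=\sum(\lambda_i/n)^j+O(1/n)$, uniformly for $\lambda$ with at most $r$ rows. Thus $\av{p_j}\ge\sum\mu_i^j-O(1/n)$. The lemma follows from the identities $2h_2=\alpha^2+p_2$, $6h_3=\alpha^3+3\alpha p_2+2p_3$ and $h_j(\mu_1,\dots,\mu_r)=\binom{j+r-1}{j}\EE(\ell^j)$.
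\end{proof}

\section{Extension}\label{S:ext}

The obstructions to extending line bundles lie in $H^2(Y,S^kN^*)$ for $k\ge1$. The vanishing theorems of \cite{Man,LN} require either a twist by $\det N$ or a dimension growing with $k$, so we prove the statement we need. No assumption on slopes is made in this section.

\subsection{Big line subbundles}

\begin{lemma}\label{L:big}
Fix $r$ and $j\ge2$, and let $n$ be large. There exist a projective manifold $P$ surjecting onto $Y$, a line subbundle $M\subset N$ on $P$, and $\dim P-j$ ample divisors on $P$, such that $M$ and $\alpha$ are big on every smooth complete intersection of multiples of these divisors.
\end{lemma}

\begin{proof}
Let $G\subset N$ be the maximal destabilizing subsheaf. It has rank $s\le r$ and slope at least $1/r$. Let $P$ be a resolution of the closure in $\PP(N)$ of the lines in the general fibers of $G$, and let $M$ be the tautological line bundle. Set
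\[
\beta=\alpha-M/2,\qquad a_i=\beta^{s-1+i}\alpha^{n-i},\qquad b_i=a_{i+1}/a_i .
\]
Both $\beta$ and $\beta-\alpha/2$ are nef, so the Khovanskii--Teissier inequalities give $b_0\ge b_1\ge\dots\ge b_{n-1}\ge1/2$.

Sections of $2k\beta$ give sections of $(S^kG^*)^{**}(2k\alpha)$. Lemma \ref{L:h0} therefore bounds $a_n=\vol(\beta)$, and since $a_0=2^{1-s}\alpha^n$ we obtain
\[
b_0\cdots b_{n-1}\le\binom{n+s-1}{n}\Bigl(1-\frac1{2r}\Bigr)^n .
\]
Consequently at least $cn$ of the $b_i$ are at most $1-\frac1{4r}$, where $c>0$ depends only on $r$. Among them we can find one with $b_i-b_{i+j-1}=O(1/n)$.

Take a smooth complete intersection $Z$ whose class is proportional to $\beta^{s-1+i}\alpha^{n-i-j}$, after an arbitrarily small ample perturbation of each factor. Normalize intersection numbers on $Z$ by $\alpha^j=1$. Then $\alpha^{j-1}\beta=b_i+O(1/n)$ and $\beta^j=b_i^j+O(1/n)$. Let $t$ be the largest number such that $\alpha-t\beta$ is pseudo-effective on $Z$. The Diskant inequality \cite[Theorem F]{BFJ} reads
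\[
\Bigl((\alpha^{j-1}\beta)^{\frac1{j-1}}-t\,(\beta^j)^{\frac1{j-1}}\Bigr)^j\le(\alpha^{j-1}\beta)^{\frac j{j-1}}-(\alpha^j)(\beta^j)^{\frac1{j-1}} .
\]
Its right side is $O(1/n)$, so $t\ge1/b_i-o(1)>1$. Hence $M=2(\alpha-\beta)$ is big on $Z$.
\end{proof}

\subsection{Vanishing of the obstructions}
For the sake of an induction, we say that a line bundle $L$ has \emph{defect at most $q$} if
\[
L\equiv A+\sum\theta_lM_l .
\]
Here $A$ is a nef and big $\Q$-divisor, $\theta_l\in(0,1]\cap\Q$, each $M_l$ is a line subbundle of a nef bundle $V_l$, and $\sum(\rk V_l-1)\le q$.

\begin{prop}\label{P:van}
Fix $i,r,q\ge0$. If $\dim Y$ is large enough in terms of $i,r,q$, then $H^i(Y,S^kN^*(-L))=0$ for every $k\ge0$, every nef bundle $N$ of rank $r$, and every $L$ of defect at most $q$.
\end{prop}

\begin{proof}
\emph{Reductions.} Pull-back by a surjection of projective manifolds is injective on the cohomology of vector bundles. Let $\Delta$ be a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. If $f$ is a Kawamata cover making $\Delta$ integral, the trace splits $\mathcal O\to f_*\mathcal O(f^*\Delta)$. So we may always replace $L$ by $f^*(L-\Delta)$. By Kodaira's lemma, we may therefore assume that $A$ is ample. After a Bloch--Gieseker cover we can also transfer a small part of $A$ to $N$, and assume that $N$ is ample.

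\emph{The case $k=0$}, which covers $r=0$. We may suppose that $\sum(\rk V_l-1)=q$. Let $\pi\colon P\to Y$ be the fiber product of the $\PP(V_l^*)$, with tautological quotients $V_l\to\xi_l$. Let $I_l$ be the zero divisor of $M_l\to\xi_l$, and let $I=\sum I_l$. The $\Q$-divisor $L+\sum\theta_lI_l\equiv A+\sum\theta_l\xi_l$ is ample, and its round-up is $L+I$. The logarithmic Akizuki--Nakano theorem (\cite[Theorem 2.1.1]{AMPW} and Serre duality) gives
\[
H^b\bigl(P,\Omega^a_P(\log I)(-L-I)\bigr)=0\quad\text{for }a+b<\dim Y+q .
\]
For a hyperplane $I\subset\PP^m$, the bundle $\Omega^a(\log I)(-I)$ is a sum of copies of $\mathcal O(-a-1)$, which is acyclic unless $a=m$. Hence $R\pi_*\Omega_P^q(\log I)(-I)=\mathcal O_Y[-q]$, and $H^i(Y,-L)=0$ for $i<\dim Y-q$.

\emph{The general case.} We use induction on $i$, and for fixed $i$ on $r$. Restriction to a sufficiently ample complete intersection of dimension $j>i$ is injective on $H^i$. By Lemma \ref{L:big}, we may thus assume that $N$ is nef and has a big line subbundle $M$, while $\dim Y$ is still as large as we wish. After an alteration, $M=B+D$, where $B$ is an ample line bundle and $D=\sum m_aE_a$ is an effective divisor with simple normal crossing support.

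For $k\ge1$, differentiation along $M$ gives an exact sequence
\[
0\to S^k(N/M)^*\to S^kN^*\to S^{k-1}N^*(-M)\to0 .
\]
By induction on $r$, the group $H^i(S^kN^*(-L))$ injects into $H^i(S^{k-1}N^*(-L-M))$.

We now add $D$ one prime divisor at a time. List the pairs $(a,c)$ with $1\le c\le m_a$ in increasing order of $t=c/m_a$, and add $E_a$ at the step $(a,c)$. If $D'$ is the partial sum after this step, the cokernel of the corresponding inclusion of sheaves is $S^{k-1}N^*(-L-M+D')|_{E_a}$. We have
\[
L+M-D'\equiv(A+tB)+\sum\theta_lM_l+(1-t)M+(tD-D').
\]
The divisor $tD-D'$ does not contain $E_a$, and its coefficients lie in $[0,1]$. As $A+tB$ is ample, we can move a small part of $tD-D'$ into it, so that the coefficients lie in $[0,1)$. After restricting to $E_a$ and applying the first reduction, we get a line bundle of defect at most $q+r-1$. By induction on $i$, the cokernel has no $H^{i-1}$.

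Therefore $H^i(S^kN^*(-L))$ injects into $H^i(S^{k-1}N^*(-L-B))$. The line bundle $L+B$ still has defect at most $q$, so we can repeat the argument on the same manifold. We end in $H^i(Y,-L-kB)=0$.
\end{proof}

\begin{cor}\label{C:ext}
If $Y\subset X$ has ample normal bundle and $n$ is large in terms of $r$, then every line bundle on $Y$ extends to $Y(\infty)$.
\end{cor}

\begin{proof}
On a finite cover, $N$ is the tensor product of a nef bundle and an ample line bundle. Proposition \ref{P:van} gives $H^2(Y,S^kN^*)=0$ for all $k\ge1$.
\end{proof}

\section{Correction}\label{S:cor}

In this section $\mu_1\ge n^{-1/(r+3)}$, and $n$ is large in terms of $r$. Set
\[
\tau=\frac{(r+10)\log n}{n\mu_1},\qquad\kappa=\frac1{6rn\tau}.
\]
Then $1/n<\tau<1$ and $\kappa\le\mu_1/4$. Moreover,
\begin{equation}\label{E:kappa}
n\,\kappa^{r+2}\to\infty\quad\text{as }n\to\infty,
\end{equation}
uniformly in $(Y,N)$. An irreducible curve or a prime divisor of $Y$ is called \emph{bad} if the pull-back of $N$ to a resolution of it has a slope smaller than $\kappa$. Our goal is the following statement.

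\begin{prop}\label{P:cor}
There exist a $\Q$-divisor $\eta$ on $Y$ with $\av\eta\le2n^{-3}$, and a surface $\Sigma=Y_2$ for suitable $d$, such that $\eta$ and the twist of $N$ by $\kappa(\eta-\alpha)$ are both nef on $\Sigma$.
\end{prop}

\subsection{Bad curves come from bad divisors}

\begin{lemma}\label{L:three}
The bad curves contained in $Y_3$ are not Zariski dense in $Y_3$.
\end{lemma}

\begin{proof}
Let $t=\mu_1/2$ and $\F=S^kN(-kt\alpha)|_{Y_3}$, with $k$ large and divisible. By (\ref{E:RR}), Lemma \ref{L:chern} and Lemma \ref{L:h0},
\begin{align*}
h^0(\F)&\ge h^0(Y_3,S^kN)-\sum_{0\le a<kt/d}h^0(Y_2,S^kN(-aH))\\
&\ge\frac{v_3}6\rho_kk^3\bigl(\EE(\ell-t)^3-\delta-o(1)\bigr).
\end{align*}
Let $\mathcal G\subset\F$ be the saturation of the subsheaf generated by global sections, and write $\rk\mathcal G=(1-\theta)\rho_k$. On a general $Y_1$, the slopes of $\mathcal G$ in decreasing order are bounded term by term by those of $\F$, and the latter are all at least $kt$. Lemma \ref{L:h0} gives
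\[
h^0(\F)=h^0(\mathcal G)\le\frac{v_3}6\rho_kk^3\bigl(\EE(\ell-t)^3-\theta t^3+o(1)\bigr).
\]
Thus $\theta\le\delta/t^3+o(1)$.

If a curve meets the open set where $\mathcal G$ is a subbundle generated by global sections, then $\F$ has at most $\theta\rho_k$ negative slopes on its normalization. On a bad curve, however, one slope of $N$ is smaller than $t/2$ and the others are at most $1$. So the proportion of negative slopes of $\F$ is at least $(t/2)^{r-1}-o(1)$, uniformly in the curve. By (\ref{E:kappa}) we have $(t/2)^{r-1}>\delta/t^3$. Hence, for large $k$, no bad curve meets this open set.
\end{proof}

Embed $Y$ by a sufficiently ample $H_0=d_0\alpha$. Take $H=eH_0$, and let $V$ be the space of forms of degree $e$ on the ambient projective space. The universal surface
\[
\mathcal Y=\{(y,f_1,\dots,f_{n-2})\in Y\times V^{n-2}: f_1(y)=\dots=f_{n-2}(y)=0\}
\]
is a vector bundle over $Y$. Fix a countable algebraically closed field of definition, and let $\Sigma$ be the fiber over a point of $V^{n-2}$ which is generic over this field. If an irreducible curve in $\Sigma$ has finitely many conjugates over the field of definition of $\Sigma$, then their sum is the fiber of a prime divisor $\mathcal Z\subset\mathcal Y$.

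\begin{lemma}\label{L:trace}
If $e$ is sufficiently divisible, every bad curve in $\Sigma$ has the form $E\cap\Sigma$ for a bad prime divisor $E\subset Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:three}, $\Sigma$ contains finitely many bad curves. Each one gives a prime divisor $\mathcal Z\subset\mathcal Y$ whose generic fibers consist of bad curves.

Suppose that $\mathcal Z$ dominates $Y$. Its equation over a general point of $Y$ involves one of the $f_l$, say $f_{n-2}$. Forgetting $f_{n-2}$ then maps $\mathcal Z$ dominantly to the universal threefold, which contradicts Lemma \ref{L:three}. So $\mathcal Z$ is the preimage of a prime divisor $E$, and the curve is $E\cap\Sigma$ by Bertini's theorem. Let $\mathcal B_e$ be the finite set of divisors obtained in this way.

Suppose that forms with degrees dividing $e$ cut out on $E$ an irreducible curve which is not bad. Then $E\notin\mathcal B_e$. Indeed, we can specialize the $f_l$ to powers of these forms, and nefness of the twist of $N$ by $-\kappa\alpha$ passes from a special fiber to the generic one. In particular $\mathcal B_e\subset\mathcal B_1$.

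Finally, let $E\in\mathcal B_1$ be a divisor which is not bad. Langer's restriction theorem \cite[Theorem 5.2 and Corollary 5.4]{Lan} holds for nef polarizations. It preserves semistability on every smooth hypersurface of large enough degree on which the Jordan--H\"older factors stay torsion-free. Apply it successively, on a resolution of $E$, to the Harder--Narasimhan factors of $N$. We obtain forms which cut out on $E$ a curve that is not bad. Hence $E\notin\mathcal B_e$ for $e$ sufficiently divisible.
\end{proof}

\subsection{A small curve class detecting bad divisors}

\begin{lemma}\label{L:gamma}
There is a linear form $\gamma$ on $N^1(Y)_{\mathbb R}$, non-negative on pseudo-effective classes, such that $\gamma(\alpha)\le n^{-10}$ and $\gamma(E)\ge\av E$ for every bad prime divisor $E$.
\end{lemma}

\begin{proof}
Let $M$ be the tautological line bundle on $\PP(N)$. The class $\omega=\alpha-\tau M$ is nef. Put $\gamma_0(x)=x\cdot\omega^{n+r-2}/\alpha^n$. Lemma \ref{L:h0} bounds the volume of $\omega$ over $Y_{n-1}$, and gives
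\[
\gamma_0(\alpha)\le\binom{n+r-2}{r-1}\tau^{r-1}(1-\tau\mu_1)^{n-1}=O(n^{-11}).
\]

Let $E$ be bad. On a resolution $\widetilde E$ there is a locally free quotient $N'\ne 0$ of $N$ whose determinant $y$ has slope at most $r\kappa$. On $\PP(N|_{\widetilde E})$ the map $M\to N'$ is not zero. After a blow-up it factors through a line subbundle $M'\subset N'$, and $y-M'$ is nef. Hence $y-M$ is pseudo-effective. Write
\[
\omega=x+\tfrac1n(\alpha-M)+(\tau-\tfrac1n)(y-M),\qquad x=(1-\tfrac1n)\alpha-(\tau-\tfrac1n)y .
\]
Siu's inequality $\vol(A-B)\ge A^{n-1}-(n-1)A^{n-2}B$, for nef classes $A,B$ on $\widetilde E$, shows that
\[
\vol(x)\ge\bigl((1-\tfrac1n)^{n-1}-n\tau r\kappa\bigr)\alpha^{n-1}E\ge\tfrac15\alpha^{n-1}E .
\]
Since $\alpha-M$ is nef and has degree one on the fibers, Fujita approximation of $x$ yields
\[
E\cdot\omega^{n+r-2}\ge\vol\bigl(x+\tfrac1n(\alpha-M)\bigr)\ge\binom{n+r-2}{r-1}\frac{\vol(x)}{n^{r-1}}\ge\frac{\alpha^{n-1}E}{5(r-1)!}.
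\]
We take $\gamma=5(r-1)!\,\gamma_0$.
\end{proof}

\subsection{The correcting divisor}
For a prime divisor $E$, set $\phi(E)=\av E$ if $E$ is bad and $\phi(E)=0$ otherwise. Extend $\phi$ linearly to divisors. Then $\phi\le\gamma$ on effective divisors.

\begin{lemma}\label{L:eta}
There is a $\Q$-divisor $\eta$ with $0<\av\eta\le2n^{-3}$ and $\av{\eta^2}>0$, such that $\av{\eta E}\ge\phi(E)$ for all prime divisors $E$.
\end{lemma}

\begin{proof}
Let $\epsilon=n^{-3}$. By the Hodge index theorem, $|p|^2=-\av{p^2}$ defines a Euclidean norm on $W=\{p\in N^1(Y)_{\mathbb R}:\av p=0\}$. It suffices to find $p\in W$ with $|p|\le\epsilon$ and
\begin{equation}\label{E:constraint}
\av{pE}\ge\phi(E)-\epsilon\av E
\end{equation}
for all $E$. We can then take for $\eta$ a small rational perturbation of $\epsilon\alpha+p$ by an ample class.

By compactness, we may consider only finitely many $E$. The inequalities (\ref{E:constraint}) have a solution in $W$, namely the class representing the linear form $\gamma-\gamma(\alpha)\av{\,\cdot\,}$. Let $p$ be the solution of least norm. By the Lagrange multiplier rule, $p=\av D\alpha-D$ for an effective $\mathbb R$-divisor $D=\sum c_EE$ whose components give equality in (\ref{E:constraint}). Therefore
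\begin{equation}\label{E:norm}
|p|^2=\av{pD}=\phi(D)-\epsilon\av D ,
\end{equation}
and each component $E$ of $D$ satisfies
\[
\av{DE}=(\av D+\epsilon)\av E-\phi(E)\ge-\av E .
\]
The last inequality says that $(\alpha-tD)|_E$ has slope at most $1+t$ for $t\ge 0$. By the Khovanskii--Teissier inequalities, its volume is at most $(1+t)^{n-1}\alpha^{n-1}E$.

On the big cone, the derivative of the volume in the direction $E$ is $n$ times the restricted volume on $E$ \cite[Corollary C]{BFJ}. As long as $\alpha-tD$ is big, we deduce
\[
\vol(\alpha-tD)\ge\alpha^n\bigl(1-nt(1+t)^{n-1}\av D\bigr).
\]
So $\alpha-tD$ stays big up to $t=1/(4n(1+\av D))$. Applying $\gamma$, we find
\[
\phi(D)\le\gamma(D)\le4n^{-9}(1+\av D).
\]
Now (\ref{E:norm}) gives $|p|^2\le4n^{-9}\le\epsilon^2$.
\end{proof}

The next proof uses vector fields on the universal complete intersection, as in Voisin's work \cite{Vo}.

\begin{lemma}\label{L:nef}
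If $e$ is large, then $\eta$ is nef on $\Sigma$.
\end{lemma}

\begin{proof}
Since $\eta|_\Sigma$ is big, it is negative on at most finitely many curves. Suppose there is one, and let $\mathcal Z\subset\mathcal Y$ be the corresponding prime divisor. As $\mathcal Y$ is a vector bundle over $Y$, the equation $s$ of $\mathcal Z$ is a section of the pull-back of a line bundle $Z$ on $Y$, polynomial on the fibers. We have $\av{\eta Z}<0<\av Z$. By Lemma \ref{L:eta}, $H^0(Y,Z)=0$, so $s$ is not constant on the fibers.

The twist of the bundle $\mathcal Y$ by $H_0$ is globally generated. Indeed, each of its $n-2$ summands is generated by the sections $x_ig\otimes x_j-x_jg\otimes x_i$, where the $x_i$ are the coordinates and $\deg g=e-1$. Differentiating $s$ along a suitable one of these gives a non-zero section of $Z+H_0$ on $\mathcal Y$. It has smaller degree than $s$ on the fibers, so it does not vanish identically on $\mathcal Z$. Restricting to $\Sigma$, we get
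\[
\av{Z^2}\ge-d_0\av Z .
\]
By the Hodge index theorem, $\av{x^2}<0$ for all non-zero $x$ in the closed cone $\{\av{\eta x}\le0\le\av x\}$. Hence the class of $Z$ lies in a bounded set independent of $e$. For large $e$, the Koszul complex and Serre vanishing then show that $H^0(Y,Z)\to H^0(\Sigma,Z)$ is onto. This is impossible, since the first space is zero and the second is not.
\end{proof}

\subsection{Proof of Proposition \ref{P:cor}}
Take $\eta$ from Lemma \ref{L:eta}, and then $e$ large and divisible. Nefness of the twist of $N$ can be tested on curves in $\Sigma$. On a curve which is not bad, it follows from Lemma \ref{L:nef}. On a bad curve, $\eta-\alpha$ has non-negative degree by Lemmas \ref{L:trace} and \ref{L:eta}. \qed

\section{Convergence}\label{S:conv}

This section is independent of the previous ones. Let $f\in\C(Y(\infty))$, and blow up $Y$. The exceptional divisor $E=\PP(N)$ has the tautological line bundle $M$ as normal bundle. Meromorphic functions descend through the blow-up, so it suffices to prove that the pull-back of $f$ converges along $E$. Replacing $f$ by $1/f$ if necessary, we assume that $E$ is not a pole.

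In coordinates $(z,\nu)$ with $E=\{\nu=0\}$, we write formal series as $g=\sum g_l(z)\nu^l$. Let $E^\circ\subset E$ be the largest open set on which all coefficients of $f$ are holomorphic.

\subsection{Adapted charts}
Since $N$ is ample, $-M$ is not pseudo-effective. By \cite[Theorem 1.5]{Ya}, this means that $M$ has a metric $|\partial_\nu|=e^{-\psi}$ such that $i\partial\bar\partial\psi$ has a positive eigenvalue at every point.

Near a given point write $f=a/b$, with $a,b$ formal holomorphic functions and $b_0\not\equiv0$. Choose $z=(y,w)$, with $y\in\C$, such that $b_0(y,0)\not\equiv0$ and $\psi_{y\bar y}(0)>0$. After multiplying $\nu$ by a unit, $\psi(y,0)$ has a strict local minimum at $0$. After also rescaling $\nu$, we can find a closed polydisc $Q=\{|y|\le\epsilon\}\times W$ and a neighborhood $U\Subset\operatorname{int} Q$ of the origin such that
\[
\psi<0\text{ on }\overline U,\qquad\psi>0\text{ and }b_0\ne0\text{ on }T=\{|y|=\epsilon\}\times W .
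\]
By Weierstrass preparation and division, applied order by order in $\nu$, we may assume that $b$ is a monic polynomial in $y$.

We need a denominator which is controlled by $f|_T$. The moments $m_j=\oint_{|y|=\epsilon}y^jf\,dy$ belong to $\mathcal O(W)[[\nu]]$ and satisfy the linear recurrence given by $b$. By Kronecker's theorem on Hankel determinants, their minimal recurrence can be written with coefficients which are minors of the matrix $(m_{j+l})$. Dividing by a power of $\nu$, we obtain a polynomial $b'$ in $y$, with $b'_0\not\equiv0$, and an integer $c\ge0$ such that:
\begin{enumerate}
\item the coefficients of the polynomial $\nu^cb'$ are polynomials in finitely many moments;
\item all moments of $b'f$ vanish, so the series $b'f$ has holomorphic coefficients on $Q$.
\end{enumerate}

Cover $E$ by finitely many such sets $U_i$, and fix an integer $q$ larger than all the $c_i$. In each chart write $f=\tilde f+\nu^qu$, with $\tilde f$ a polynomial of degree less than $q$ in $\nu$.

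\subsection{Proof of Theorem \ref{B}}
For a compact set $A$ in a chart, consider the submultiplicative seminorm
\[
\|g\|_{A,\rho}=\sum_{l=0}^k\rho^l\sup_A|g_l| .
\]
Let $B=1+\max_i\sup_{T_i}|u_{i,0}|$. We claim that there is $\rho_0>0$, independent of $k$, such that for $\rho\le\rho_0$
\begin{equation}\label{E:boot}
\max_i\|u_i\|_{T_i,\rho}\le B\quad\Longrightarrow\quad\max_i\|u_i\|_{T_i,\rho}<B .
\end{equation}
Assume the left side. All bounds below are independent of $k$ and of small $\rho$.

We first work in one chart. By (1) and the inequality $q>c$, the series $g=b_0^qb'$ satisfies $\|g-g_0\|_{Q,\rho}=O(\rho)$. The series $b_0^q\tilde f$ has holomorphic coefficients on $Q$, and by (2) so does $gu$. The norm of $gu$ is bounded on $T$, hence on $Q$ by the maximum principle. Dividing by $g$, we bound the norm of $u$ on each compact subset of $Q\setminus\{g_0=0\}$. The maximum principle, on small discs in $E^\circ$ whose boundaries avoid $\{g_0=0\}$, then bounds $\|u\|_{A,\rho}$ for each compact $A\subset U\cap E^\circ$.

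Now we change charts. On $T_j\cap\overline U_i$ we have $|\nu_i/\nu_j|=e^{\psi_i-\psi_j}<\theta$ for a fixed $\theta<1$. Cover $T_j$ by the interiors of finitely many compact sets $A\subset U_i\cap E^\circ$. For small $\rho$, each disc $\{z_j=\text{const},\ |\nu_j|\le\rho/\theta\}$ centered on $T_j$ lies in one of the sets $\{z_i\in A,\ |\nu_i|\le\rho\}$. There, the truncation of $u_i$ at order $k$ is bounded. Moreover,
\[
u_j=(\nu_i/\nu_j)^qu_i+(\tilde f_i-\tilde f_j)/\nu_j^q ,
\]
and the last term is a fixed holomorphic function. Cauchy's inequalities give $\rho^l\sup_{T_j}|u_{j,l}|\le C\theta^l$ for $l\le k$. Thus, for every $l_0$,
\[
\|u_j\|_{T_j,\rho}\le\sum_{l<l_0}\rho^l\sup_{T_j}|u_{j,l}|+\frac{C\theta^{l_0}}{1-\theta}.
\]
Taking first $l_0$ large and then $\rho_0$ small proves (\ref{E:boot}).

The seminorms are continuous in $\rho$ and smaller than $B$ at $\rho=0$. By (\ref{E:boot}), they stay below $B$ up to $\rho_0$, for every $k$. So $f$ converges along each $T_i$. By (1) the series $b'$ converges on $Q$, and by (2) and the maximum principle so does $b'f$. Hence $f$ is a convergent meromorphic function near every point of $E$. \qed

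\section{Algebraicity}\label{S:alg}

We return to the hypotheses of Theorem \ref{A}. Let $\eta$ and $\Sigma$ be given by Proposition \ref{P:cor}, and set $L=\alpha-\eta$ and $\epsilon=\av\eta$. Choose $m_0$ such that $m_0L$ is a line bundle, and extend it to $Y(\infty)$ by Corollary \ref{C:ext}. For multiples $m$ of $m_0$, let $R_m=H^0(Y(\infty),mL)$.

\subsection{Counting formal sections}

\begin{prop}\label{P:count}
There is $c>0$ such that $\dim R_m\ge c\,m^{n+r}$ for large $m$.
\end{prop}

\begin{proof}
The function $\chi_1=h^0-h^1$ satisfies $\chi_1(\F)\ge\chi_1(\F')+\chi_1(\F/\F')$ for $\F'\subset\F$. Filter first by the order of vanishing along $Y$, and then along $Y_{n-1},\dots,Y_2$. Each filtration can be stopped after finitely many steps, since $H^0$ and $H^1$ vanish for sufficiently negative twists. We obtain
\begin{equation}\label{E:sum}
\dim R_m\ge\sum_{a,k\ge0}\binom{a+n-3}{n-3}\chi_1(\Sigma,\F_{a,k}),
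\end{equation}
where $\F_{a,k}=S^kN^*(u\alpha-m\eta)|_\Sigma$ and $u=m-ad$.

Let $\xi$ be the ample tautological class on $\PP(N^*|_\Sigma)$. By Proposition \ref{P:cor}, the class $k\xi+m\eta-u\alpha$ is nef whenever $k\ge u_+/\kappa$. This is clear for $u<0$, and for $0\le u\le m$ the class equals
\[
\frac u\kappa\bigl(\xi+\kappa(\eta-\alpha)\bigr)+\Bigl(k-\frac u\kappa\Bigr)\xi+(m-u)\eta .
\]
We now apply Serre duality and Fujita's vanishing theorem, on $\PP(N^*|_\Sigma)$ and, for bounded $k$, on $\Sigma$. They give a constant $C$, independent of $m$, such that $H^1(\F_{a,k})=0$ outside the range
\begin{equation}\label{E:range}
-C\le u\le m,\qquad0\le k\le u_+/\kappa+C .
\end{equation}
The terms of (\ref{E:sum}) outside this range are non-negative, and we discard them.

In the range (\ref{E:range}), put $u'=u-m\epsilon$. Since $\av{\eta^2}\ge0$ and $\EE(\ell)=1/r$, Riemann--Roch and Lemma \ref{L:chern} give
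\begin{align*}
\chi(\F_{a,k})&=\frac{v_2}2\rho_k\Bigl(\av{(u\alpha-m\eta)^2}-\frac{2ku'}r+k^2\sigma_2\Bigr)+O(m^r)\\
&\ge\frac{v_2}2\rho_k\bigl(\EE(u'-k\ell)^2-\delta k^2-\epsilon^2m^2\bigr)-O(m^r).
\end{align*}
Serre duality and Lemma \ref{L:h0} give
\[
h^2(\F_{a,k})\le\frac{v_2}2\rho_k\,\EE(k\ell-u')_+^2+O(m^r).
\]
Subtracting, and using $\ell\le1$, we find
\[
\chi_1(\F_{a,k})\ge\frac{v_2}2\rho_k\bigl((u-k)_+^2-\delta k^2-3\epsilon m^2\bigr)-O(m^r).
\]
Set $u=mx$ and $k=mt$. Then $\liminf\dim R_m/m^{n+r}$ is at least a positive multiple of
\begin{multline*}
\int_0^1(1-x)^{n-3}\int_0^{x/\kappa}t^{r-1}\bigl((x-t)_+^2-\delta t^2-3\epsilon\bigr)\,dt\,dx\\
=\left(\frac2{r(r+1)(r+2)}-\frac\delta{(r+2)\kappa^{r+2}}-\frac{3\epsilon(n+r)(n+r-1)}{r(r+1)(r+2)\kappa^r}\right)J,
\end{multline*}
where $J=\int_0^1(1-x)^{n-3}x^{r+2}dx$. Recall that $\delta=O(1/n)$ and $\epsilon\le2n^{-3}$. By (\ref{E:kappa}), the factor in parentheses is positive once $n$ is large in terms of $r$.
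\end{proof}

\subsection{Proof of Theorem \ref{A}}
A non-zero $s\in R_m$ vanishes to some order $k$ along $Y$. Its leading term is a section of $mL-kM$ on $\PP(N)$, where $M$ is the tautological line bundle. Record $k$, followed by the successive vanishing orders of this section along a fixed smooth flag in $\PP(N)$. This defines a valuation with values in $\mathbb Z^{n+r}$. On $R_m$ it takes $\dim R_m$ distinct values, and they are all of size $O(m)$ because $N$ is ample.

An affine hyperplane contains only $O(m^{n+r-1})$ lattice points of that size. By Proposition \ref{P:count}, for large $m$ the values do not lie in an affine hyperplane. So there are $n+r$ quotients of elements of $R_m$ with linearly independent values. These are algebraically independent elements of $\C(Y(\infty))$.

By Hartshorne's theorem, $\C(Y(\infty))$ is then finitely generated of transcendence degree $n+r=\dim X$. By Theorem \ref{B}, it equals $\C(X,Y)$. \qed

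\begin{remark}
The assumption on slopes follows from an inequality between Chern numbers. In the proof of Lemma \ref{L:chern}, the entry $r$ lies in row $r$ with probability $\av{c_r(N)}$, so $\av{c_r(N)}\le r\mu_1$. Consequently, any counterexample to \cite[Question 1.1]{FLP} with $n\ge n(r)$ must satisfy
\[
c_r(N)\cdot c_1(N)^{n-r}<r\,n^{-1/(r+3)}\,c_1(N)^n .
\]
\end{remark}

\end{document}
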